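# A Hopf–Rinow theorem for stationary spacetimes, and a compact counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a compact Lorentzian manifold with a timelike Killing field need not be geodesically connected. We then determine what remains of the Hopf–Rinow theorem. Every geodesically complete stationary metric lies in a canonical one-parameter family. For all members of the family but at most one, the image of every exponential map has full measure. The only possible exception is the member at the threshold where contractible closed timelike curves appear. If every light ray has conjugate points, then all pairs of points are joined by geodesics, with no causality or growth assumption.

## 1. Introduction

Manifolds are smooth and connected. A Lorentzian manifold $(M,g)$ is *stationary* if it has a timelike Killing field $K$. *Complete* means geodesically complete. Compact stationary manifolds are complete, by (2) below. On a complete manifold, $K$ has a global flow $\psi_t$ [ON, Prop. 9.30]. Homotopies of paths fix the endpoints.

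The basic question of the subject is when two points of a stationary manifold are joined by a geodesic.

### Previous results

- Following Benci–Fortunato–Giannoni [BFG] and Giannoni–Masiello [GM], Giannoni and Piccione [GP] obtained connecting geodesics under a precompactness hypothesis on the sublevels of a reduced action. Caponio and Corona [CC] extended this to indefinite Lagrangians with an affine Noether charge. The hypothesis forces the reduced action to be bounded below. It fails whenever there is a closed timelike curve, hence on every compact stationary manifold.
- Candela, Flores and Sánchez [CFS] proved geodesic connectedness when $K$ is complete and $M$ is globally hyperbolic with a complete spacelike Cauchy hypersurface. Bartolo and Caponio [BC] recently treated causal Killing fields under the same assumptions.
- For compact $M$, connectedness is known in the static case (Caponio–Masiello–Piccione [CMP]; see also Sánchez [Sa]). It is also known when the universal cover is globally hyperbolic (see [Sa, AGH]).
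- Some explicit non-chronological families have been treated, such as Gödel-type metrics [CS].

To our knowledge, it was not known whether all compact stationary manifolds are geodesically connected. Nor was there a general existence theorem in the presence of contractible closed timelike curves, for example on simply connected compact manifolds.

### New results

**Theorem A.** *In every dimension $n\ge4$ there is a compact homogeneous Lorentzian manifold with a unit timelike Killing field that is not geodesically connected.*

To state the positive results, write
$$g=h-\frac{\theta^2}{w},\qquad w=-\frac1{g(K,K)},\qquad \theta=-w\,g(K,\cdot).$$
Then $\theta(K)=1$, and $h$ is positive semidefinite with kernel $\mathbb RK$. Put
$$g_s=h-\frac{\theta^2}{w+s},\qquad s\in S:=\{s\in\mathbb R: w+s>0\text{ on }M\}\supset[0,\infty).$$
Equivalently, $g_s^{-1}=g^{-1}-sK\otimes K$, a Lorentzian form of Cheeger's deformation. All $g_s$ are complete if $g$ is (§3), and their light cones narrow as $s$ grows. Define the *chronology threshold*
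$$s_*=\inf\{s\in S:\ g_s\text{ has no contractible closed timelike curve}\}\in\mathbb R\cup\{+\infty\}.$$
Being timelike is an open condition, so $g_s$ has a contractible closed timelike curve exactly when $s<s_*$.

**Theorem B.** *Let $(M,g)$ be complete and stationary, and let $s\in S$.*

1. *If $s>s_*$, every homotopy class of paths contains a $g_s$-geodesic.*
2. *If $s<s_*$, then for all $p,q\in M$ and almost every $t\in\mathbb R$, every homotopy class of paths from $p$ to $\psi_tq$ contains a $g_s$-geodesic. If the universal cover is not contractible, each such class contains geodesics $\gamma_j:[0,1]\to M$ with $g_s(\dot\gamma_j,\dot\gamma_j)\to+\infty$.*

*In particular, if $s\ne s_*$, the image of every exponential map of $g_s$ contains an open set of full measure.*

Part 1 is close to the known coercive theory. Part 2 is the main result. It says that a complete stationary spacetime with a contractible closed timelike curve is geodesically connected almost everywhere.

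Neither exception can be removed. Universal anti-de Sitter space is complete and stationary, and its exponential maps miss open sets, so it lies at the threshold. In the compact example of Theorem A, the conclusions of both parts fail. Finally, §9 gives an example with $s<s_*$ in which the null set of part 2 is not empty.

The next two theorems concern all pairs of points. A *null ray* is a null geodesic defined on $[0,\infty)$.

**Theorem C.** *Let $(M,g)$ be complete and stationary, and suppose that every null ray contains a pair of conjugate points. Then every homotopy class of paths contains a geodesic. If moreover there is a contractible closed timelike curve and the universal cover is not contractible, every class contains infinitely many.*

The hypothesis holds if $\operatorname{Ric}(X,X)\ge\epsilon\, g(X,K)^2$ for some $\epsilon>0$ and all null vectors $X$. Indeed, $g(\dot\gamma,K)$ is a nonzero constant along a null geodesic, so the Myers–Raychaudhuri comparison applies. Gödel's universe is an example.

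**Theorem D.** *Let $(M,g)$ be complete and stationary with $w$ bounded, let $p\in M$, and let $\mathcal O$ be a closed orbit of $K$. For all $s\in S$ with at most one exception, $p$ is joined to every point of $\mathcal O$ by a $g_s$-geodesic.*

**Corollary E.** *Let $(M,g)$ be compact and stationary.*

1. *If the centre of $\pi_1(M)$ is a torsion group, for instance if $\pi_1(M)$ is finite, then every point is joined to almost every point by infinitely many geodesic segments.*
2. *If $\operatorname{Ric}(X,X)>0$ for all null vectors $X\neq 0$, then any two points are joined by infinitely many geodesic segments.*

*Proof.* The closure of $\{\psi_t\}$ in the isometry group of $h+\theta^2$ is a torus preserving $g$. Generators of circle subgroups are dense in its Lie algebra, so one of them is timelike. Its orbits are closed timelike curves, and their class in $\pi_1(M)$ is central. If the centre is torsion, an iterate is contractible, so $s_*>0$.

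Now apply Theorems B and C. If $\pi_1(M)$ is infinite, there are infinitely many homotopy classes. If it is finite, then $s_*>0$ and the universal cover is closed, hence not contractible. ∎

This proof also shows that on a compact manifold $K$ can be chosen with all orbits closed, so that Theorem D applies to every orbit.

### Method and credit

The reduced action is a variant of the one in [GM, GP, CC]. Our main observation is that a contractible closed timelike curve gives it a mountain-pass geometry between the far future and the far past.

For compactness we use the monotonicity trick of Struwe [St] (see also Jeanjean [J]). The action is not monotone in the arrival time $t$. We therefore replace $t$ by an interval of arrival times, in which it is monotone, and recover individual times by Fubini's theorem.

The threshold $s_*$ is an analogue of Mañé's critical value; compare [Co, HJ]. Index bounds are combined with the monotonicity trick for magnetic flows in [As]. Theorem A uses the standard magnetic flow on $S^3$, whose fixed-energy connectivity was studied by Albers, Benedetti and Maier [ABM].

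## 2. Proof of Theorem A

Let $g_{\rm rd}$ be the round metric on $S^3\subset\mathbb C^2$, let $V(z)=iz$, and let $\alpha=g_{\rm rd}(V,\cdot)$. On $S^3\times\mathbb R/\mathbb Z$, with circle coordinate $u$, set
$$g=g_{\rm rd}-(du-\alpha)^2 .$$
This metric is Lorentzian and invariant under the transitive action of $U(2)\times \mathbb R/\mathbb Z$. The Killing field $K=\partial_u$ satisfies $g(K,K)=-1$.

On a covector $\xi+\eta\,du$, the geodesic Hamiltonian is
$$\tfrac12\big(|\xi+\eta\alpha|^2-\eta^2\big)=\tfrac12|\xi|^2+\eta\,\xi(V).\tag{1}$$
The two terms on the right Poisson commute, because $V$ is Killing.

Start at $z_0=(1,0)$, $u=0$. Identify $\xi$ with a tangent vector $(i\lambda,\zeta)$, where $\lambda=\xi(V)$. Composing the two flows gives
$$z(r)=e^{i\eta r}\Big(\cos(r|\xi|)\,z_0+\frac{\sin(r|\xi|)}{|\xi|}\,\xi\Big),\qquad u(r)=r\lambda .$$
The first coordinate of $z(1)$ has squared modulus
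$$\cos^2|\xi|+\lambda^2\,\frac{\sin^2|\xi|}{|\xi|^2},$$
read as $1$ if $\xi=0$. If this vanishes, then $\sin^2|\xi|=1$ and $\lambda=0$, so $u(1)=0$.

Hence no geodesic joins $((1,0),0)$ to $((0,1),u)$ when $u\ne0$ in $\mathbb R/\mathbb Z$. For $n>4$, take the product with a flat Riemannian torus. ∎

## 3. Preliminaries

From now until the end of §8, $(M,g)$ is complete and stationary. A *weight* is a smooth positive $K$-invariant function $v$. Put
$$g[v]=h-\theta^2/v,\qquad \hat g=h+\theta^2 .$$
A $g[v]$-geodesic has constant *charge* $c=-g[v](\dot\gamma,K)$ and constant *energy* $E=g[v](\dot\gamma,\dot\gamma)$. They satisfy
$$\theta(\dot\gamma)=cv,\qquad h(\dot\gamma,\dot\gamma)=E+c^2v.\tag{2}$$
The geodesic Hamiltonians of all these metrics differ by $K$-invariant multiples of $\xi(K)^2$. We use three facts.

**(G1)** If $\gamma$ is a $g[v]$-geodesic of charge $c$, then $r\mapsto\psi_{scr}\gamma(r)$ is a $g[v+s]$-geodesic. This holds because the Hamiltonians differ by the commuting function $-\frac s2\xi(K)^2$. In particular, every $g_s$ is complete.

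**(G2)** The metrics $g$ and $\hat g$ have the same geodesics orthogonal to $K$, because their Hamiltonians agree to first order along $\{\xi(K)=0\}$.

**(G3)** Let $v_n\to w+s$ in $C^\infty_{\rm loc}$, with $s\in S$. Let $\gamma_n:[0,1]\to M$ be $g[v_n]$-geodesics from $p$ with bounded charges and energies. Then a subsequence converges smoothly to a $g_s$-geodesic. Indeed, the initial velocities are bounded by (2), and $g_s$ is complete, so continuous dependence for ODEs applies.

The following lemma is a variant of [Ch, Theorem 3.3].

**Lemma 1.** *The Riemannian metric $\hat g$ is complete.*

*Proof.* Let $d$ be its distance. Fix $p,y\in M$ and put $f(x)=\inf_t d(x,\psi_ty)$. This function is $K$-invariant and 1-Lipschitz.

Suppose $f(x)>0$. On a small geodesic sphere of radius $\epsilon$ about $x$, the minimum of $f$ is $f(x)-\epsilon$. Let it be attained at $x'$. Then $d(\psi_tx,x')\ge f(x)-f(x')=d(x,x')$ for all $t$. By the first variation formula, the radial geodesic from $x$ to $x'$ is orthogonal to $K$. By (G2) it extends for all time.

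If $f(p)>0$, let $\gamma$ be this unit speed geodesic for $x=p$. Let $r_0$ be the largest $r\le f(p)$ with $f(\gamma(r))=f(p)-r$. If $r_0<f(p)$, repeat the construction at $\gamma(r_0)$. The resulting broken geodesic from $p$ has length equal to the drop in $f$. It is therefore minimizing and unbroken, contradicting the choice of $r_0$. Thus $f(\gamma(f(p)))=0$.

It follows that every $y$ with $d(p,y)\le R$ lies in the closure of $\bigcup_t\psi_t(C_R)$, where $C_R=\exp_p\{X\perp K:|X|\le R\}$ is compact. Choose $\epsilon>0$ such that closed $2\epsilon$-balls centred in $C_R$ are compact. Since the $\psi_t$ are isometries, the closed $\epsilon$-ball about every such $y$ is compact. Hence Cauchy sequences converge. ∎

## 4. The reduced action

Let $\Omega=\Omega_{p,q}$ be the Hilbert manifold of $H^1$ paths $[0,1]\to M$ from $p$ to $q$. Give it the usual $H^1$ metric induced by $\hat g$, which is complete by Lemma 1. For a weight $v$ define
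$$\hat E(z)=\int_0^1\hat g(\dot z,\dot z),\qquad a(z)=\int_0^1\theta(\dot z),\qquad b(z)=b_v(z)=\int_0^1v(z),$$
$$e=\hat E-a^2=\int_0^1 h(\dot z,\dot z)+\int_0^1(\theta(\dot z)-a)^2\ \ge0 .$$
These functions are smooth, and $\sqrt{\hat E}$ is 1-Lipschitz. For $t\in\mathbb R$ put
$$J_t=e-\frac{(a+t)^2}{b},\qquad c=\frac{a+t}{b}.$$
Then
$$J_t=e-c^2b,\qquad dJ_t=de-2c\,da+c^2\,db.\tag{3}$$

Let $\gamma$ be a geodesic of $g[v]=\langle\cdot,\cdot\rangle$. For vector fields $W$ along $\gamma$ vanishing at the endpoints, set
$$\mathcal I(W)=\int\langle W',W'\rangle-\langle R(W,\dot\gamma)\dot\gamma,W\rangle,\qquad \ell_W=\langle W',K\rangle+\langle\dot\gamma,\nabla_WK\rangle,$$
$$Q_\gamma(W)=\mathcal I(W)+\int v\,\ell_W^2 .$$

**Lemma 2.** *Each critical point $z$ of $J_t$ determines a $g[v]$-geodesic $\gamma$ from $p$ to $\psi_tq$, with charge $c(z)$ and energy $J_t(z)$. If the endpoints of $\gamma$ are not conjugate, then $z$ is nondegenerate. The index of $Q_\gamma$ is at most the Morse index of $z$.*

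*Proof.* The diffeomorphism $\Omega_{p,q}\to\Omega_{p,\psi_tq}$ given by $z(r)\mapsto\psi_{tr}z(r)$ preserves $e$ and $b$, and adds $t$ to $a$. So we may assume $t=0$.

The group $H=H^1_0([0,1],\mathbb R)$ acts on $\Omega$ by $z(r)\mapsto\psi_{\mu(r)}z(r)$. This adds $\dot\mu$ to $\theta(\dot z)$. It preserves $a$, $b$ and
$$F=\int h(\dot z,\dot z)-a^2/b.$$
The map $\Omega\to H$ sending $z$ to $r\mapsto\int_0^r(\theta(\dot z)-a)$ is an equivariant submersion. Hence $\Omega\cong\Omega_0\times H$, where $\Omega_0$ is the submanifold on which $\theta(\dot z)$ is constant.

Let $\mathcal E(z)=\int\langle\dot z,\dot z\rangle$. In the coordinates $(z_0,\mu)$,
$$J_0=F(z_0)+\int\dot\mu^2,\qquad \mathcal E=F(z_0)-\int\frac{(\dot\mu-\dot\nu)^2}{v(z_0)},\tag{4}$$
where $\nu=\nu(z_0)\in H$ is defined by $\dot\nu=c\,v(z_0)-a$.

So the critical points of $J_0$ are the points $(z_0,0)$ with $dF(z_0)=0$. They correspond to the critical points $\gamma=(z_0,\nu)$ of $\mathcal E$, which are geodesics. The charge and energy are as stated.

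By (4), the two Hessians have isomorphic kernels. For $\mathcal E$, the kernel consists of the Jacobi fields vanishing at both ends. The Hessian of $J_0$ is a compact perturbation of a coercive form, since $J_0-\hat E$ is a function of $a$ and $b$. It is therefore invertible when its kernel vanishes.

Finally, let $c_0=c(z)$. The number $c$ minimizes $\kappa\mapsto\int(\theta(\dot z)-\kappa v)^2/v$. Therefore
$$F\le\mathcal E+\int v\,\big(\langle\dot z,K\rangle+c_0\big)^2\quad\text{on }\Omega,$$
with equality at $\gamma$. Both sides are critical at $\gamma$, and the right side has Hessian $2Q_\gamma$. So the index of $Q_\gamma$ is at most that of $F$, which equals that of $J_0$. ∎

**Lemma 3.** *Suppose that $\hat E(z_n)$ and $c_n\in\mathbb R$ are bounded, and that $\|(de-2c_n\,da+c_n^2\,db)(z_n)\|\to0$. Then $(z_n)$ has a convergent subsequence in $\Omega$.*

*Proof.* By Lemma 1 and Arzelà–Ascoli, a subsequence converges uniformly. Use a smooth $r$-dependent chart along a smooth path near the limit. The $z_n$ become a bounded sequence $y_n$ in $H^1_0([0,1],\mathbb R^{\dim M})$. We may assume that $y_n\to y$ weakly and uniformly.

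On the bounded vectors $y_n-y$, the forms $da$ and $db$ tend to zero, and
$$d\hat E(y_n)[y_n-y]=2\int G(r,y_n)(\dot y_n-\dot y,\dot y_n-\dot y)+o(1),$$
where $G$ is the matrix of $\hat g$ in the chart. By hypothesis the left side tends to zero. Hence $y_n\to y$ in $H^1$. ∎

We need a localized minimax principle. Chains are singular chains with coefficients in a field, and $|\Sigma|$ is the support of $\Sigma$.

**Lemma 4.** *Let $J$ be a $C^1$ function with locally Lipschitz gradient on a complete Hilbert manifold $Y$. Let $\zeta$ be a $k$-dimensional boundary, and assume that*
$$m:=\inf_{\partial\Sigma=\zeta}\ \max_{|\Sigma|}J\ >\ \max_{|\zeta|}J .$$
*Let $B\subset Y$ be a closed set with the following properties.*

- *(a) Every sequence within distance $1$ of $B$ along which $J\to m$ and $dJ\to0$ has a convergent subsequence.*
- *(b) For every $\eta>0$ there is a chain $\Sigma$ with $\partial\Sigma=\zeta$, $\max_{|\Sigma|}J\le m+\eta$ and $|\Sigma|\cap\{J\ge m\}\subset B$.*

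*Then the set $C$ of critical points in $B$ at level $m$ is nonempty. If $J$ is smooth near $C$ and all points of $C$ are nondegenerate, one of them has index $k+1$.*

*Proof.* Let $U\supset C$ be open. By (a) there is $\sigma\in(0,1)$ such that $\|\nabla J(y)\|\ge\sigma$ whenever $|J(y)-m|\le\sigma$ and $y$ is within distance $\sigma$ of both $B$ and $Y\setminus U$.

Take $\Sigma$ as in (b) with $\eta<\sigma^3/2$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $J(|\zeta|)$ and equals $1$ on $[m,\infty)$. Flow $\Sigma$ for time $\sigma$ along
$$-\chi(J)\,\nabla J/(1+\|\nabla J\|).$$
Suppose a trajectory ends outside $\{J<m\}\cup U$. Then it starts in $B$, and it stays within distance $\sigma$ of both $B$ and $Y\setminus U$. So $J$ drops along it by at least $\sigma^3/2>\eta$, a contradiction. Thus $\zeta$ bounds in $\{J<m\}\cup U$.

By the definition of $m$, $\zeta$ does not bound in $\{J<m\}$. Excision gives
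$$H_{k+1}\big(U,\,U\cap\{J<m\}\big)\ne0 .$$
In particular $U$ cannot be empty, so $C\ne\emptyset$. In the nondegenerate case $C$ is finite by (a). Taking $U$ to be a disjoint union of Morse balls gives the index statement. ∎

Theorems B and C lift to the universal cover. Homotopy classes of paths from $p$ to $\psi_tq$ correspond to the countably many lifts of $q$. **In §§5–7 we therefore assume that $M$ is simply connected.**

## 5. The chronological case

**Proposition 5.** *Assume that $g$ has no closed timelike curve, and fix $p,q$. There is a constant $C$ with the following property. For all $s\ge0$ and $\eta>0$, the weight $v=(1+\eta)w+\eta+s$ admits a $g[v]$-geodesic $\gamma$ from $p$ to $q$ with $Q_\gamma\ge0$ and*
$$sc^2-2C|c|\le E\le C.$$

*Proof.* Every loop $\lambda$ satisfies
$$\Big|\int\theta(\dot\lambda)\Big|\le\int\sqrt{w\,h(\dot\lambda,\dot\lambda)}.\tag{5}$$
Suppose not. We may take $\lambda$ smooth with $\int\theta(\dot\lambda)>0$. There is then a smooth periodic function $f>\sqrt{w\,h(\dot\lambda,\dot\lambda)}$ with $\int f=\int\theta(\dot\lambda)$. If $\dot\mu=f-\theta(\dot\lambda)$, the curve $\psi_\mu\lambda$ is closed and timelike, a contradiction.

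Close up each $z\in\Omega$ with a fixed path from $q$ to $p$. By (5) and Cauchy–Schwarz,
$$|a|\le\sqrt{e\,b_w}+C.\tag{6}$$
Hence $a^2\le(1+\eta/2)\,e\,b_w+C_\eta$. For the weight $v$ this gives
$$J_0\ge\frac{\eta}{2(1+\eta)}\,e-\frac{C_\eta}{\eta},$$
so $e$ is bounded on sublevels of $J_0$.

Each $z$ has the form $\psi_{\mu(r)}x(r)$, where $x$ starts at $p$, is orthogonal to $K$, and has length at most $\sqrt e$. By Lemma 1 and the invariance of $w$, $b_w$ is bounded on sublevels. By (6), so are $a$ and $\hat E$.

Under weak $H^1$ convergence, $a$ and $b$ are continuous and $\hat E$ is lower semicontinuous. Thus $J_0$ has a minimizer. Lemma 2 gives a geodesic with $Q_\gamma\ge0$ and $E\le\inf_\Omega e$. Finally, by (6),
$$E=e-2ca+c^2b_v\ge\big(\sqrt e-|c|\sqrt{b_w}\big)^2+sc^2-2C|c| .$$
Enlarge $C$ so that $C\ge\inf_\Omega e$. ∎

**Proof of Theorem B(1).** There is $s'\in S$ with $s'<s$ such that $g_{s'}$ has no closed timelike curve. Replacing $g$ by $g_{s'}$, we are in the setting of Proposition 5 with $s>0$. The charges and energies then stay bounded as $\eta\to0$. Apply (G3). ∎

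## 6. Closed timelike curves: proof of Theorem B(2)

Replacing $g$ by $g_s$, assume that $g$ has a closed timelike curve. Fix $p,q$ and a number $L\ge0$. If $M$ is contractible, take $L=0$. We show that for almost every $t$ there is a geodesic from $p$ to $\psi_tq$ of energy at least $L$.

### Step 1. Intervals of arrival times

For a compact interval $I$ and a weight $v$, put
$$J_I=\max_{t\in I}J_t=e-\frac{\operatorname{dist}(-a,I)^2}{b}.$$
This function is nondecreasing in $I$ and has locally Lipschitz gradient.

Let $\tau(z)$ be the point of $I$ nearest to $-a(z)$, and put $c=(a+\tau)/b$. Then (3) holds for $J_I$. So a critical point $z$ of $J_I$ is a critical point of $J_{\tau(z)}$. By Lemma 2 it gives a geodesic from $p$ to $\psi_\tau q$ of energy $J_I(z)$, where
$$\tau\in\partial I,\qquad\text{or}\qquad \tau\in I\text{ and }c=0.\tag{7}$$

### Step 2. Linking

We choose a nonzero class $\omega\in H_k(\Omega)$. If $L=0$, take the class of a point. If $L>0$, take a class outside the image of $H_k(\{\hat E<L+10\})$.

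Such a class exists by two classical results. Since $M$ is simply connected and not contractible, there is a field over which $H_k(\Omega)\ne0$ for arbitrarily large $k$ [Se, Ch. IV]. On the other hand, each open sublevel of $\hat E$ has the homotopy type of a finite-dimensional manifold [Mi, §16].

Parametrize a future-directed closed timelike curve on $[0,1]$ with constant charge. For the weight $w$ it has $F=\mathcal E<0$. Acting by the group $H$ to make $\theta(\dot\lambda)$ constant, we obtain a loop $\lambda$ with
$$a(\lambda)>0,\qquad e(\lambda)<a(\lambda)^2/b_w(\lambda).$$

Fix a path $\beta$ from $q$ to the base point of $\lambda$. Define
$$P_N^\pm:\Omega\to\Omega,\qquad z\mapsto z*\beta*\lambda^{\pm N}*\beta^{-1},$$
where each of the $N+3$ pieces is traversed in equal time. These maps are homotopic to the identity, since $M$ is simply connected. Uniformly for $z$ in a compact set, the path $P_N^\pm z$ satisfies
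$$\hat E=N^2\hat E(\lambda)+O(N),\qquad a=\pm Na(\lambda)+O(1),\qquad b_w=b_w(\lambda)+O(1/N).$$
Therefore
$$J_{[-3,3]}(P^\pm_Nz)=N^2\Big(e(\lambda)-\frac{a(\lambda)^2}{b_w(\lambda)}\Big)+O(N)\longrightarrow-\infty .$$
Applying $P_N^\pm$ to a cycle representing $\omega$, with $N$ large, gives cycles $\zeta_\pm$ representing $\omega$ such that
$$\pm a>3\quad\text{and}\quad J_{[-3,3]}<0\quad\text{on }|\zeta_\pm|.\tag{8}$$
Put $\zeta=\zeta_+-\zeta_-$. Fix a chain $\Sigma_0$ with $\partial\Sigma_0=\zeta$, and a number $L'>\max_{|\Sigma_0|}e$.

Call a weight $v$ *admissible* if it is bounded between positive constants and equals $w$ along all paths in $|\zeta_\pm|$. For such $v$, and for $|t|<1$ and $0<\rho\le2$, define
$$m_v(t,\rho)=\inf_{\partial\Sigma=\zeta}\ \max_{|\Sigma|}J_{[t-\rho,t+\rho]} .$$
We claim that
$$L\le m_v(t,\rho)\le L'.\tag{9}$$
The upper bound follows from $J_I\le e$.

For the lower bound, let $\partial\Sigma=\zeta$. After barycentric subdivision, write $\Sigma=\Sigma_++\Sigma_-$ with $\Sigma_\pm$ supported in $\{\pm(a+t)>-\rho\}$. The cycle
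$$\zeta_+-\partial\Sigma_+=\zeta_-+\partial\Sigma_-$$
represents $\omega$ and is supported in $|\Sigma|\cap\{|a+t|<\rho\}$. On this set $J_{[t-\rho,t+\rho]}=e\ge\max(0,\hat E-9)$. The choice of $\omega$ now gives (9).

### Step 3. Monotonicity

The function $m_v$ is nondecreasing in $\rho$. It is an infimum of continuous functions, hence Borel. For $0<\rho<1$ put
$$D_v(t,\rho)=\liminf_{j\to\infty}\ j\,\big(m_v(t,\rho+1/j)-m_v(t,\rho)\big).$$
By (9) and Fatou's lemma,
$$\int_0^1D_v(t,\rho)\,d\rho\le L'.\tag{10}$$

**Lemma 6.** *Let $v$ be admissible, let $D=D_v(t,\rho)<\infty$, and let $I=[t-\rho,t+\rho]$. Then Lemma 4 applies to $J_I$ and $\zeta$, with*
$$B=\{|c|\le D+2,\ J_I\le L'+1\}.$$

*Proof.* Write $m=m_v(t,\rho)$. By (8) and (9), $m\ge0>\max_{|\zeta|}J_I$.

On $B$, both $a=cb-\tau$ and $e=J_I+c^2b$ are bounded. Hence $\hat E$ and $c$ are bounded within distance $1$ of $B$. Lemma 3 gives (a).

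For (b), there are arbitrarily small $\epsilon>0$ with $m_v(t,\rho+\epsilon)\le m+(D+1)\epsilon$. Take such an $\epsilon\le\inf v$, and let $I'=[t-\rho-\epsilon,t+\rho+\epsilon]$. Choose $\Sigma$ with $\partial\Sigma=\zeta$ and
$$J_I\le J_{I'}\le m+(D+2)\epsilon\quad\text{on }|\Sigma| .$$
Let $z\in|\Sigma|$ satisfy $J_I(z)\ge m$, and put $d=\operatorname{dist}(-a,I)=|c|b$. If $d\le\epsilon$, then $|c|\le1$. Otherwise
$$\epsilon|c|\le\frac{d^2-(d-\epsilon)^2}{b}=J_{I'}(z)-J_I(z)\le(D+2)\epsilon .$$
So $z\in B$ once $\epsilon$ is small. ∎

### Step 4. Returning to $g$

Let $v_n=\phi_n\circ w$, where $\phi_n$ is smooth, bounded between positive constants, and equal to the identity on $[1/n,n]$. On any compact set, $v_n=w$ for large $n$. In particular $v_n$ is admissible for large $n$.

The bound (10) does not depend on $n$. By Fatou's lemma, $\liminf_nD_{v_n}(t,\rho)<\infty$ for almost every $(t,\rho)$.

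For such a pair, Lemma 6 gives, along a subsequence, $g[v_n]$-geodesics with bounded charges and with energies in $[L,L']$, satisfying (7). Condition (7) passes to the limit. By (G3) we obtain:

> $(*)$ For almost every pair $t_1<t_2$ in $(-1,1)$, there is a $g$-geodesic from $p$ to some $\psi_\tau q$ with energy in $[L,L']$. Either $\tau\in\{t_1,t_2\}$, or $\tau\in[t_1,t_2]$ and the geodesic has charge zero.

### Step 5. From intervals to points

Let $Z$ be the set of $t\in\mathbb R$ for which no geodesic of energy at least $L$ joins $p$ to $\psi_tq$. Its complement is the projection of a closed subset of $T_pM\times\mathbb R$, so $Z$ is Borel.

It suffices to show that $Z$ is null near each of its points. Moving $q$ along its orbit before carrying out Steps 1–4, we may assume that the point is $0\in Z$.

By (2), the initial velocities at $p$ with charge zero and energy in $[L,L']$ form a compact set. Its image under $\exp_p$ does not contain $q$, because $0\in Z$. So there is $\delta\in(0,1)$ such that the image contains no $\psi_\tau q$ with $|\tau|<\delta$.

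For $t_1<t_2$ in $(-\delta,\delta)$, the second alternative in $(*)$ is therefore impossible. Hence almost every such pair has at least one member outside $Z$. This says that the square of $Z\cap(-\delta,\delta)$ has planar measure zero. So $Z\cap(-\delta,\delta)$ is null.

Taking $L=0$ proves existence. Taking $L=1,2,\dots$ proves the multiplicity statement.

For the last assertion of Theorem B, the flow $\psi_t$ preserves volume, so Fubini's theorem shows that the image of $\exp_p$ has full measure. By Sard's theorem, almost every point of the image is a regular value, and hence an interior point. ∎

## 7. Proof of Theorem C

Assume that every null ray contains a pair of conjugate points.

**Lemma 7.** *Let $v_n\to w$ in $C^\infty_{\rm loc}$. Let $\gamma_n:[0,1]\to M$ be $g[v_n]$-geodesics from $p$ with $|c_n|\to\infty$ and $E_n/c_n^2\to0$. Then the indices of $Q_{\gamma_n}$ are unbounded.*

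*Proof.* Affine reparametrization does not change the index of $Q$. By (2) and completeness, a subsequence of the geodesics $r\mapsto\gamma_n(r/|c_n|)$ converges in $C^\infty_{\rm loc}([0,\infty))$ to a null ray $\sigma$ of charge $\pm1$. Negativity on a finite-dimensional space persists under this convergence. So it suffices to show that the index of $Q_\sigma$ on $[0,T]$ is unbounded as $T\to\infty$.

Every tail of $\sigma$ contains a conjugate pair. Given $N$, choose $N$ disjoint intervals in some $[0,T]$, each with a conjugate pair in its interior. Each interval supports a field $W_i\perp\dot\sigma$ with $\mathcal I(W_i)<0$. This is Jacobi's classical argument, applied in the positive definite bundle $\dot\sigma^\perp/\mathbb R\dot\sigma$ [BEE, Ch. 10].

The form $\mathcal I$ is negative definite on the span of the $W_i$. Let $W$ lie in the subspace of this span where $\int_0^T\ell_W=0$. This subspace has dimension at least $N-1$. Put
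$$f(r)=-\frac1{g(\dot\sigma,K)}\int_0^r\ell_W,\qquad \widetilde W=W+f\dot\sigma .$$
Then $\widetilde W$ vanishes at $0$ and $T$. Since $K$ is Killing, $\ell_{f\dot\sigma}=f'g(\dot\sigma,K)$, so $\ell_{\widetilde W}=0$. Since $\dot\sigma$ is null and $W\perp\dot\sigma$, we have $\mathcal I(\widetilde W)=\mathcal I(W)$.

Thus $Q_\sigma(\widetilde W)=\mathcal I(W)<0$ for $W\ne0$, and the index is at least $N-1$. ∎

**Case 1: $g$ has no closed timelike curve.** Apply Proposition 5 with $s=0$ and $\eta=1/n$. The geodesics satisfy $Q_{\gamma_n}\ge0$ and $-2C|c_n|\le E_n\le C$. By Lemma 7, the charges are bounded. Then so are the energies, and (G3) gives a geodesic from $p$ to $q$.

**Case 2: $g$ has a closed timelike curve.** Fix $L$ as in §6, and carry out Step 2 there.

The construction works with the same $k$, $L$ and $L'$ for all $q'$ near $q$. To see this, let $\Phi_r$ be the flow of a small compactly supported vector field with $\Phi_1(q)=q'$. The homeomorphism $\Omega_{p,q}\to\Omega_{p,q'}$ given by $z(r)\mapsto\Phi_r(z(r))$, and its inverse, change $\hat E$, $a$ and $b_w$ arbitrarily little on any given sublevel of $\hat E$. Transport $\omega$, $\zeta_\pm$ and $\Sigma_0$ by this map. The strict inequalities (8) and $\max_{|\Sigma_0|}e<L'$ persist. If $L>0$, the transported class does not come from $\{\hat E<L+9\}$. So (9) persists.

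Take $v_n$ as in Step 4. Let $N_n\subset M$ be the set of critical values of the exponential map of $g[v_n]$ at $p$. It is null by Sard's theorem. By Fubini's theorem, we can choose $q_n\to q$ such that $\psi_tq_n\notin N_n$ for almost every $t$. By (10) for the endpoint $q_n$, we can then choose $(t_n,\rho_n)\to(0,0)$ with
$$D_{v_n}(t_n,\rho_n)<\infty,\qquad \psi_{t_n\pm\rho_n}q_n\notin N_n .$$

Apply Lemmas 6 and 4 with $I=[t_n-\rho_n,t_n+\rho_n]$. Near a critical point with $c\ne0$, the function $J_I$ coincides with $J_{t_n+\rho_n}$ or $J_{t_n-\rho_n}$. Such a point is nondegenerate by Lemma 2. So there is a critical point at the minimax level that has either $c=0$ or index $k+1$.

We obtain $g[v_n]$-geodesics $\gamma_n$ from $p$, with $\gamma_n(1)\to q$ and $E_n\in[L,L']$. For each $n$, either $c_n=0$ or $Q_{\gamma_n}$ has index at most $k+1$. By Lemma 7 the charges are bounded. By (G3), there is a geodesic from $p$ to $q$ of energy at least $L$.

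If $M$ is not contractible, $L$ is arbitrary, so there are infinitely many. ∎

## 8. Proof of Theorem D

Let $q\in\mathcal O$, and let $T>0$ be the period of $\mathcal O$. Suppose that there are two exceptional parameters $s_0\pm\delta$, with $\delta>0$. So there are numbers $t_\pm$ such that no $g_{s_0\pm\delta}$-geodesic joins $p$ to $\psi_{t_\pm}q$.

The weight $v=w+s_0$ is bounded and satisfies $v>\delta$. By (G1), if a $g[v]$-geodesic of charge $c$ joins $p$ to $\psi_tq$, then $(t,c)$ does not lie on the grid
$$\mathcal G=\{t+\delta c\in t_++T\mathbb Z\}\ \cup\ \{t-\delta c\in t_-+T\mathbb Z\}.$$

The lines of $\mathcal G$ have slopes $\pm1/\delta$. Let $\kappa=1/(2\sup v)$, so that $0<\kappa<1/\delta$. There is a Lipschitz function $f:\mathbb R\to\mathbb R$ whose graph lies in $\mathcal G$ and for which $f(t)-\kappa t$ is bounded. To construct it, start at a vertex and proceed in both directions, always taking an edge that heads towards the line $c=\kappa t$.

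On $\Omega\times\mathbb R$ define
$$A(z,t)=J_t(z)+2\int_0^tf=e-c^2b+\kappa t^2+O(|t|).$$
We have $\partial_tA=2(f(t)-c)$. By Lemma 2, a critical point of $A$ would give a geodesic with $(t,c)\in\mathcal G$. So $A$ has no critical points.

However, $A$ satisfies the Palais–Smale condition. Along a Palais–Smale sequence, $c=\kappa t+O(1)$. Since $\kappa b\le\frac12$,
$$A\ge e+\tfrac12\kappa t^2-O(1+|t|).$$
Hence $e$, $t$, $c$ and $a=cb-t$ are bounded, and Lemma 3 applies.

Moreover, $A$ has a mountain-pass geometry. It is bounded below on $\{a+t=0\}$. For fixed $z_0$, we have $A(z_0,t)\to-\infty$ as $t\to\pm\infty$. For large $N$, the set $\{a+t=0\}$ separates $(z_0,N)$ from $(z_0,-N)$.

Apply Lemma 4 to the $0$-cycle $(z_0,N)-(z_0,-N)$, with $B=Y$ the component of $\Omega\times\mathbb R$ containing it. This gives a critical point of $A$, a contradiction. ∎

## 9. The null set in Theorem B(2) can be nonempty

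The following example couples §2 to a Martinet distribution. It is modelled on Montgomery's abnormal minimizer [Mo].

**Proposition 8.** *On $S^3\times\mathbb R^3$, the metric*
$$g=g_{\rm rd}+dx^2+e^{2x}dy^2-(du-\alpha-x^2dy)^2$$
*is complete and stationary, has a contractible closed timelike curve, and is not geodesically connected.*

*Proof.* Take $K=\partial_u$, so $w=1$. By (2), a geodesic projects to a curve of constant speed in the complete manifold $S^3\times\mathbb H^2$, and $\dot u$ is bounded on finite intervals. So $g$ is complete.

Choose a loop in the $(x,y)$-plane with $\int x^2dy=1$, and let $l$ be its length. Traverse it at constant speed while turning $N$ times around a Hopf circle, with $u=0$. For large $N$, we have $2\pi N+1>\sqrt{4\pi^2N^2+l^2}$. So (5) fails, and there is a closed timelike curve. It is contractible because the manifold is simply connected.

Let $\delta=1/100$. Suppose that a geodesic defined on $[0,1]$ joins
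$$(z,x,y,u)=((1,0),0,0,0)\quad\text{to}\quad((0,1),0,\delta,0).$$
The Hamiltonian is the sum of (1) and $\frac12(p_x^2+f^2)$, where $f=e^{-x}(P+\eta x^2)$. The momenta $P=p_y$ and $\eta$ are constant. As in §2, the endpoints in $S^3$ force $\xi(V)=0$. Hence
$$\dot y=e^{-x}f,\qquad \dot u=x^2\dot y,\qquad \ddot x=f^2-2\eta x\dot y,\qquad \dot x^2+f^2=\ell^2,$$
for a constant $\ell>0$.

The endpoint conditions give $\int\dot y=\delta$ and $\int x^2\dot y=0$. Thus $\int f^2=\int(P+\eta x^2)\dot y=P\delta$. Since $\dot y\not\equiv0$ and $f=P$ initially, we get $0<P\le\ell$.

Let $R=\max|x|$. It is positive because $\ddot x(0)=P^2$. Integrating by parts,
$$4R^2\le\int\dot x^2=-\int xf^2\le R\ell\delta.\tag{11}$$
Consequently $\ell^2\le(1+R)\ell\delta$, so $4R\le(1+R)\delta^2$ and $R\le\delta^2$.

Since $\int x^2\dot y=0$, the function $\dot y$ vanishes somewhere. So $P+\eta x_0^2=0$ for some $x_0\in(0,R]$. Evaluating $f$ at a point where $|x|=R$ gives $|\eta|R^2\le(1+e^R)\ell$. Therefore, along the geodesic,
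$$|f|\le e^R|\eta|\,|x^2-x_0^2|\le\frac{5\ell}{R}\,\big||x|-x_0\big| .$$
It follows that $|\dot x|\ge\ell/2$ whenever $\big||x|-x_0\big|\le R/10$. As $|x|$ sweeps out $[0,R]$, it crosses an interval of such values of length at least $R/10$. Hence $\int\dot x^2\ge R\ell/20$, contradicting (11). ∎

Three questions about compact stationary manifolds remain open here:

- whether the null set in Theorem B(2) can be nonempty;
- whether an exponential map can miss a set of positive measure at the threshold;
- whether Theorem A holds in dimension three.

## References

[ABM] P. Albers, G. Benedetti, L. Maier, *The Hopf–Rinow theorem and the Mañé critical value for magnetic geodesics on odd-dimensional spheres*, arXiv:2503.02406.

[As] V. Assenza, *Magnetic curvature and existence of a closed magnetic geodesic on low energy levels*, Int. Math. Res. Not. (2024).

[AGH] C. Atindogbe, M. Gutiérrez, R. Hounnonkpe, *Lorentzian manifolds with causal Killing vector field: causality and geodesic connectedness*, Ann. Mat. Pura Appl. 199 (2020).

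[BC] R. Bartolo, E. Caponio, *Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field*, arXiv:2611.12207.

[BEE] J. Beem, P. Ehrlich, K. Easley, *Global Lorentzian Geometry*, 2nd ed., Dekker, 1996.

[BFG] V. Benci, D. Fortunato, F. Giannoni, *On the existence of multiple geodesics in static space-times*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991).

[CFS] A. M. Candela, J. L. Flores, M. Sánchez, *Global hyperbolicity and Palais–Smale condition for action functionals in stationary spacetimes*, Adv. Math. 218 (2008).

[CS] A. M. Candela, M. Sánchez, *Geodesic connectedness in Gödel type space-times*, Differential Geom. Appl. 12 (2000).

[CC] E. Caponio, D. Corona, *A variational setting for an indefinite Lagrangian with an affine Noether charge*, arXiv:2206.09650.

[CMP] E. Caponio, A. Masiello, P. Piccione, *Some global properties of static spacetimes*, Math. Z. 244 (2003).

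[Ch] B.-L. Chen, *On stationary solutions to the vacuum Einstein field equations*, arXiv:1606.00543.

[Co] G. Contreras, *The Palais–Smale condition on contact type energy levels for convex Lagrangian systems*, Calc. Var. Partial Differential Equations 27 (2006).

[GM] F. Giannoni, A. Masiello, *On the existence of geodesics on stationary Lorentz manifolds with convex boundary*, J. Funct. Anal. 101 (1991).

[GP] F. Giannoni, P. Piccione, *An intrinsic approach to the geodesical connectedness of stationary Lorentzian manifolds*, Comm. Anal. Geom. 7 (1999).

[HJ] J. Herrera, M. A. Javaloyes, *Stationary-complete spacetimes with non-standard splittings and pre-Randers metrics*, arXiv:1804.08592.

[J] L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

[Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

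[Mo] R. Montgomery, *Abnormal minimizers*, SIAM J. Control Optim. 32 (1994).

[ON] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[Sa] M. Sánchez, *On causality and closed geodesics of compact Lorentzian manifolds and static spacetimes*, arXiv:math/0502322.

[Se] J.-P. Serre, *Homologie singulière des espaces fibrés. Applications*, Ann. of Math. 54 (1951).

[St] M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).
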